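\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\dt}{d^c_{\tau}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{Im}}

\title{Short Proofs for the Unified Framework of\\ Gromov-Hausdorff-Type Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khezeli defined Gromov-Hausdorff-type distances between metric spaces that carry a functorial additional structure. He showed that, under continuity assumptions, these are metrics which inherit completeness and separability from the structure. Short self-contained proofs of these theorems are given here, both for compact spaces and for pointed boundedly-compact spaces. All compact spaces are placed in one Urysohn-type space, where the distance becomes a quotient distance. A single compactness lemma about this quotient then replaces the longest arguments of the original proofs.

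\noindent\textbf{Keywords.} Gromov-Hausdorff metric, functor, Urysohn space, Polish space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Gromov-Hausdorff Metric}

Where should two metric spaces be placed in order to compare them? The \textbf{Gromov-Hausdorff (GH) distance} of Edwards~\cite{Ed} and Gromov~\cite{Gr} allows every possible answer. For compact $X$ and $Y$, it is the infimum of the Hausdorff distance $d_H(f(X),g(Y))$, where $f$ and $g$ embed $X$ and $Y$ isometrically into an arbitrary third space. It turns the set $\mathfrak M$ of isometry classes of compact metric spaces into a complete separable metric space, which is the basis of the theory of random metric spaces.

\subsection{Generalizations in the Literature}

In applications, $X$ often comes with a measure, a curve or some marked points, and each choice has led to a variant of the GH metric (see e.g., \cite{ADH} for measures). Khezeli~\cite{Kh} unified these variants by letting the possible structures on $X$ form a metric space $\tau(X)$, where $\tau$ is a functor. His main result says that the resulting distance is a metric, and that it is complete or separable when the spaces $\tau(X)$ are. It consists of Theorems~2.6 and~2.12 of~\cite{Kh} for compact spaces and Theorems~3.14 and~3.16 for boundedly-compact spaces. Noda~\cite{No} later built a second framework for the boundedly-compact case, with different metrics and different hypotheses.

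In the proofs of~\cite{Kh}, an ambient space is built whenever one is needed. There is one infinite gluing for Cauchy sequences and another for convergent sequences. Gromov's precompactness theorem is applied to sequences of ambient spaces, which are then glued again. Much of the work lies in following the structures through all of these embeddings.

\subsection{A Single Ambient Space}

This paper proves the four theorems with no additional hypothesis. We fix a complete space $U$ in which isometric embeddings of compact spaces can always be extended. Its construction takes one paragraph, does not involve $\tau$, and is the only place where spaces are glued to compare them. The pairs $(K,a)$ with $K\subseteq U$ compact and $a\in\tau(K)$ form a metric space $E$, and two facts are proved about it in a few lines each:
\begin{enumerate}[label=(\roman*)]
\item Khezeli's distance is the distance in $E$ from a point to an isomorphism class (Lemma~\ref{lem:quotient}).
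\item Inside a compact subset of $U$, convergence of isomorphism classes implies convergence in $E$ along a subsequence (Lemma~\ref{lem:compact}).
\end{enumerate}
The first fact gives the triangle inequality and completeness. The second shows that distance zero implies isomorphism and gives both converse statements in the Polishness theorem. It also reduces the long direction of the precompactness criterion (Theorem~2.16 of~\cite{Kh}) to a few lines. We need neither Gromov's precompactness theorem nor any fact about isometry groups.

The use of such an ambient space is classical. The description of $\mathfrak M$ through compact subsets of the Urysohn space goes back to Gromov~\cite[Chapter~3]{Gr}; see also~\cite{Pe}, and see~\cite{Se} for pointed and measured spaces. The closest work in method is that of Cakovi\'c, Pasqualetto and Schultz~\cite{CPS}. They treat metric measure spaces as classes of measures on the Urysohn space, prove that the classes are closed, and obtain completeness by lifting Cauchy sequences. Our construction of $U$ is a variant of Kat\v etov's~\cite{Ka}. What is added here is that the method applies to an arbitrary functor, although $\tau(U)$ is not given, and that fact~(ii) settles the difficult steps in both frameworks.

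\subsection{The Non-Compact Case}

Boundedly-compact spaces are compared through large compact pieces. We keep the plan of~\cite{Kh0,Kh}, which is to carry such pieces along a Cauchy sequence and take the union of their limits. The delicate step is to show that a limit of pieces of a space is again a piece of that space. In~\cite{Kh}, this requires a separate embedding argument. Here it follows from fact~(ii), since the pieces form a closed subset of $E$.

\subsection{The Structure of the Paper}

Section~\ref{sec:compact} treats compact spaces and Section~\ref{sec:noncompact} treats boundedly-compact spaces. The definitions and the theorems are those of~\cite{Kh}, but none of its results is used. Its examples and its further criteria for convergence and compactness are not revisited.

\section{The Framework for Compact Metric Spaces}\label{sec:compact}

The theorems are stated first and are proved together in Subsection~\ref{subsec:proofs}.

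\subsection{Notation and Basic Definitions}

Compact spaces and compact subsets are nonempty, and $\vee$ stands for maximum. An \textbf{embedding} is a distance-preserving map, and an \textbf{isometry} is a bijective embedding. The set of embeddings of $X$ into $Z$, with the sup metric, is denoted by $\Hom(X,Z)$. We rely on two textbook theorems about compact metric spaces $X$ and $Z$.
\begin{itemize}
\item (Arzel\`a-Ascoli) The 1-Lipschitz maps from $X$ to $Z$ form a compact set in the sup metric. In particular, $\Hom(X,Z)$ is compact or empty.
\item (Blaschke; see \cite[Theorem~7.3.8]{BBI}) The compact subsets of $Z$ form a compact space under $d_H$.
\end{itemize}

\subsection{The Space $\C_\tau$ and Its Metric}

\begin{definition}
A \textbf{functor} $\tau$ consists of a metric space $\tau(X)$ for each compact metric space $X$ and an embedding $\tau_f:\tau(X)\to\tau(Y)$ for each $f\in\Hom(X,Y)$, subject to $\tau_{g\circ f}=\tau_g\circ\tau_f$ and $\tau_{\mathrm{id}}=\mathrm{id}$. It is \textbf{pointwise-continuous} if pointwise convergence $f_n\to f$ in $\Hom(X,Y)$ implies $\tau_{f_n}(a)\to\tau_f(a)$ for every $a\in\tau(X)$.
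\end{definition}

Infinite distances are allowed in $\tau(X)$, and hence in the spaces $\C_\tau$ and $E$ below.

Consider pairs $\X=(X,a)$ with $X$ compact and $a\in\tau(X)$. Two pairs $\X=(X,a)$ and $\Y=(Y,b)$ are \textbf{isomorphic} if $\tau_h(a)=b$ for some isometry $h:X\to Y$. Let $\C_\tau$ be the set of isomorphism classes. For embeddings $f:X\to Z$ and $g:Y\to Z$ into a compact space, define the \textbf{cost}
\[
c(f,g):=d_H\big(f(X),g(Y)\big)\vee d\big(\tau_f(a),\tau_g(b)\big),
\]
and let
\begin{equation}\label{eq:metric}
\dt(\X,\Y):=\inf_{Z,f,g}c(f,g).
\end{equation}
If $u$ embeds $Z$ into another compact space, then both $u$ and $\tau_u$ preserve distances, so
\begin{equation}\label{eq:invariance}
c(u\circ f,u\circ g)=c(f,g).
\end{equation}

\begin{theorem}[Metric]\label{thm:metric}
For every functor $\tau$, $\dt$ is a pseudometric on $\C_\tau$. If $\tau$ is pointwise-continuous, then it is a metric and the infimum in~\eqref{eq:metric} is a minimum.
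\end{theorem}

\subsection{Completeness, Separability and Precompactness}

\begin{definition}
Consider embeddings $f_n:X_n\to Z$ and $f:X\to Z$ between compact spaces such that $d_H(f_n(X_n),f(X))\to0$. The functor $\tau$ is \textbf{Hausdorff-continuous} if this always implies $d_H(\im\,\tau_{f_n},\im\,\tau_f)\to0$. It satisfies (H1), resp. (H2), if this always implies the following.
\begin{enumerate}[label=(H\arabic*)]
\item If $a_n\in\tau(X_n)$ and $\tau_{f_n}(a_n)$ converges in $\tau(Z)$, then the limit lies in $\im\,\tau_f$.
\item For every $a\in\tau(X)$, one has $d(\tau_f(a),\im\,\tau_{f_n})\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Polishness]\label{thm:polish}
Suppose $\tau$ is pointwise-continuous and Hausdorff-continuous. Then $\C_\tau$ is complete exactly when all the spaces $\tau(X)$ are complete, and it is separable exactly when all of them are separable.
\end{theorem}

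\begin{remark}\label{rem:weak}
Hausdorff-continuity implies (H2). It implies (H1) when the spaces $\tau(X)$ are complete, because $\im\,\tau_f$ is then closed. In Theorems~\ref{thm:polish} and~\ref{thm:polishD}, it will be used only through (H1) for completeness and only through (H2) for separability. So the weaker hypotheses of~\cite[Remark~2.14]{Kh} are also covered.
\end{remark}

\begin{theorem}[Precompactness]\label{thm:precompact}
Suppose $\tau$ is pointwise-continuous and satisfies \textup{(H1)}. A set $\mathcal A\subseteq\C_\tau$ has compact closure if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item the set $\{X:(X,a)\in\mathcal A\}$ has compact closure in $\mathfrak M$, and
\item there are compact or empty sets $\sigma(X)\subseteq\tau(X)$ such that $\tau_f(\sigma(X))\subseteq\sigma(Y)$ for all $f\in\Hom(X,Y)$, and $a\in\sigma(X)$ for all $(X,a)\in\mathcal A$.
\end{enumerate}
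\end{theorem}

\subsection{Proofs and Auxiliary Lemmas}\label{subsec:proofs}

The Urysohn space satisfies the next lemma, by a theorem of Huhunai\v svili~\cite{Hu}. Since we do not need $U$ to be separable, a direct construction is short.

\begin{lemma}\label{lem:U}
There is a nonempty complete metric space $U$ such that, for all compact spaces $A\subseteq Z$, every embedding $A\to U$ extends to an embedding $Z\to U$.
\end{lemma}

\begin{proof}
Given a metric space $S$, consider all triples $(Z,A,u)$, where $A\subseteq Z$ are compact and $u:A\to S$ is an embedding. With one $Z$ taken from each isometry class, these form a set. For each triple, attach a separate copy of $Z$ to $S$ by identifying $A$ with $u(A)$. Use the usual gluing metric: it is unchanged on $S$ and on each copy, and
\[
d(z,s):=\min_{x\in A}\big(d(z,x)+d(u(x),s)\big),\qquad
d(z,z'):=\inf_{s\in S}\big(d(z,s)+d(s,z')\big)
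\]
for $s\in S$ and for $z,z'$ in different copies. Let $S^+\supseteq S$ be the completion of the result.

Let $U_0$ be a point, let $U_\alpha:=(\bigcup_{\beta<\alpha}U_\beta)^+$ for every countable ordinal $\alpha>0$, and let $U$ be the union of these spaces. Every countable subset of $U$ lies in some $U_\alpha$, and $U_\alpha$ is complete. Hence $U$ is complete, and every compact subset of $U$, being separable, lies in some $U_\alpha$. The required extension is then found in $U_{\alpha+1}=U_\alpha^+$.
\end{proof}

By taking $A$ to be a point, one sees that every compact space embeds into $U$. We will also use the following observation about compact sets $K,K_1,K_2,\ldots\subseteq U$:
\begin{equation}\label{eq:union}
\text{if }\ \max_{x\in K_n}d(x,K)\to0,\ \text{ then }\ K\cup K_1\cup K_2\cup\cdots\ \text{ is compact.}
\end{equation}
Indeed, a sequence in the union either has infinitely many terms in one of the sets, or its distance to $K$ tends to zero.

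For compact $K\subseteq L\subseteq U$, identify $\tau(K)$ with its image in $\tau(L)$. These identifications are isometric and consistent because $\tau$ is a functor. Since finite unions of compact sets are compact, all the spaces $\tau(K)$ become subspaces of one metric space, their direct limit. So
\[
E:=\{(K,a): K\subseteq U\text{ compact},\ a\in\tau(K)\},\qquad
\rho\big((K,a),(L,b)\big):=d_H(K,L)\vee d(a,b)
\]
is a metric space. The points of $E$ isomorphic to a pair $\Y=(Y,b)$ are called the \textbf{copies} of $\Y$. They are the points $g\Y:=(g(Y),\tau_g(b))$, where $g:Y\to U$ is an embedding, regarded as a map into any compact set containing $g(Y)$.

\begin{lemma}\label{lem:quotient}
For every $p\in E$ and every pair $\Y$,
\[
\dt(p,\Y)=\inf\{\rho(p,q): q\text{ is a copy of }\Y\}.
\]
\end{lemma}

\begin{proof}
Let $p=(K,a)$. For $q=g\Y$, the choice $Z:=K\cup g(Y)$ in~\eqref{eq:metric} shows that $\dt(p,\Y)\le\rho(p,q)$. Conversely, let $f:K\to Z$ and $g:Y\to Z$ be as in~\eqref{eq:metric}. Extend $f^{-1}:f(K)\to U$ to an embedding $u:Z\to U$. Then $\rho(p,(u\circ g)\Y)=c(f,g)$ by~\eqref{eq:invariance}.
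\end{proof}

\begin{lemma}\label{lem:compact}
Suppose $\tau$ is pointwise-continuous. Let $p_n=(K_n,a_n)\in E$, where all $K_n$ lie in one compact set $K\subseteq U$. If $\dt(p_n,\Y)\to0$, then a subsequence of $(p_n)_n$ converges in $E$ to a copy of $\Y$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:quotient} gives embeddings $g_n:Y\to U$ with $\rho(p_n,g_n\Y)\to0$. The set $K\cup\bigcup_n g_n(Y)$ is compact by~\eqref{eq:union}. So, by Arzel\`a-Ascoli, $g_n$ converges uniformly to an embedding $g$ along a subsequence. Along this subsequence, pointwise-continuity gives $g_n\Y\to g\Y$, and hence $p_n\to g\Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Clearly, $\dt$ is symmetric and $\dt(\X,\X)=0$. Fix a copy $q$ of $\Y$. For all copies $p$ of $\X$ and $w$ of $\W$,
\[
\dt(\X,\W)\le\rho(p,w)\le\rho(p,q)+\rho(q,w).
\]
Taking the infimum over $p$ and $w$ gives the triangle inequality, by Lemma~\ref{lem:quotient}.

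Now let $\tau$ be pointwise-continuous. If $\dt(\X,\Y)=0$, apply Lemma~\ref{lem:compact} to a constant sequence $p_n=p$, where $p$ is a copy of $\X$. It shows that $p$ is a copy of $\Y$. So $\dt$ is a metric.

It remains to attain $m:=\dt(\X,\Y)$, and we may assume $m<\infty$. Put $R:=\mathrm{diam}(X)+2m+2$. Let $L$ be the space of functions $X\sqcup Y\to[0,R]$ that are 1-Lipschitz on $X$ and on $Y$, which is compact in the sup metric. By~\eqref{eq:invariance}, it suffices in~\eqref{eq:metric} to consider triples with $Z=f(X)\cup g(Y)$ and $c(f,g)\le m+1$. Every such $Z$ has diameter at most $R$, and hence embeds into $L$ by the Kuratowski map $z\mapsto d(z,(f\sqcup g)(\cdot))$. So, by~\eqref{eq:invariance} again, $m$ is the infimum of the continuous function $c$ on the compact set $\Hom(X,L)\times\Hom(Y,L)$.
\end{proof}

For the GH metric itself, compactness proofs of attainment can be found in~\cite{IIT} and~\cite{Go}. The latter also uses Arzel\`a-Ascoli.

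\begin{proof}[Proof of Theorem~\ref{thm:polish}]
\emph{Completeness.} Suppose every $\tau(X)$ is complete. It is enough to show that a sequence with $\dt(\X_n,\X_{n+1})<2^{-n}$ converges. By Lemma~\ref{lem:quotient}, choose successively copies $p_n=(K_n,a_n)$ of $\X_n$ with $\rho(p_n,p_{n+1})<2^{-n}$. The closure $Z$ of $\bigcup_nK_n$ lies within distance $2^{1-n}$ of $K_1\cup\dots\cup K_n$ for each $n$. So $Z$ is totally bounded and complete, hence compact. The Cauchy sequences $(K_n)_n$ and $(a_n)_n$ therefore converge to a compact set $K\subseteq Z$ (by Blaschke's theorem) and to some $a\in\tau(Z)$. By (H1), $a\in\tau(K)$. Thus $p_n\to(K,a)$ in $E$, and so $\X_n\to(K,a)$ in $\C_\tau$.

\emph{Separability.} Suppose every $\tau(X)$ is separable. Up to isometry, there are countably many finite spaces $F$ with rational distances, and each map $b\mapsto(F,b)$ from $\tau(F)$ to $\C_\tau$ is 1-Lipschitz. So it suffices to approximate every $(K,a)\in E$ by such pairs $(F,b)$.

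Let $x_1,\dots,x_m$ be a $\delta$-net of $K$. For distinct $i,j\in\{0,\dots,m\}$, choose $e(i,j)=e(j,i)\in[\delta,2\delta]$ such that $d(x_i,x_j)+e(i,j)$ is rational when $i,j\ge1$. With $e(i,i):=0$, any such $e$ is a metric. In $K\times\{0,\dots,m\}$ with the metric $d+e$, the set $\{(x_i,i):1\le i\le m\}$ has rational distances and is within Hausdorff distance $3\delta$ of $K\times\{0\}$. Use Lemma~\ref{lem:U} to embed this product into $U$ with $(x,0)\mapsto x$, and let $\delta\to0$. This gives finite sets $F_n\subseteq U$ with rational distances and $d_H(F_n,K)\to0$. By~\eqref{eq:union} and (H2), $d(a,\tau(F_n))\to0$, as required.

\emph{The converses.} Fix a compact space $K$, which may be assumed to lie in $U$. By Lemma~\ref{lem:compact},
\begin{equation}\label{eq:fiber}
\text{if $(K,a_n)$ converges in $\C_\tau$, then $(a_n)_n$ has a convergent subsequence in $\tau(K)$.}
\end{equation}
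Suppose $\C_\tau$ is complete and $(a_n)_n$ is Cauchy in $\tau(K)$. Then $(K,a_n)$ is Cauchy, hence convergent, and~\eqref{eq:fiber} shows that $(a_n)_n$ converges.

Suppose $\C_\tau$ is separable but $\tau(K)$ is not. Then, for some $\epsilon>0$, there is an uncountable set $S\subseteq\tau(K)$ with mutual distances at least $\epsilon$. By the Lindel\"of property, there is a point of $\C_\tau$ every neighborhood of which contains $(K,a)$ for uncountably many $a\in S$. So $(K,a_n)$ converges for some distinct $a_1,a_2,\ldots\in S$, which contradicts~\eqref{eq:fiber}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precompact}]
($\Rightarrow$). Condition~(i) holds because $(X,a)\mapsto X$ is 1-Lipschitz. Let
\[
\sigma(X):=\{\tau_f(b):(Y,b)\in\overline{\mathcal A},\ f\in\Hom(Y,X)\}.
\]
Only its compactness needs proof, and we may assume $X\subseteq U$. By Lemma~\ref{lem:compact}, the set of $(K,a)\in E$ with $K\subseteq X$ and with class in $\overline{\mathcal A}$ is sequentially compact. Its image under $(K,a)\mapsto a$ is $\sigma(X)$.

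($\Leftarrow$). Let $(X_n,a_n)\in\mathcal A$ and pass to a subsequence with $X_n\to X$ in $\mathfrak M$. By Lemma~\ref{lem:quotient} for the one-point functor, we may assume that these spaces lie in $U$ and $d_H(X_n,X)\to0$. Their union $Z$ is compact by~\eqref{eq:union}, and $a_n\in\sigma(Z)$. So a subsequence of $(a_n)_n$ converges to some $a$, which lies in $\tau(X)$ by (H1). Along it, $(X_n,a_n)\to(X,a)$.
\end{proof}

\section{The Framework for Boundedly-Compact Metric Spaces}\label{sec:noncompact}

A metric space is \textbf{boundedly-compact} if its closed balls are compact. To describe structures on such a space, one needs to truncate them to compact subsets and to compare the truncations.

\subsection{The Space $\D$}

Throughout this section, $\tau$ is a pointwise-continuous functor with the following extra data, as in~\cite[Subsection~3.2]{Kh}.
\begin{itemize}
\item Each $\tau(X)$ has a partial order for which the \textbf{cones} $\{b:b\le a\}$ and $\{b:b\ge a\}$ are closed. The maps $\tau_f$ preserve the order.
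\item Each $f\in\Hom(X,Y)$ has an order-preserving \textbf{truncation map} $\tau^t_f:\tau(Y)\to\tau(X)$. These satisfy $\tau^t_{g\circ f}=\tau^t_f\circ\tau^t_g$, $\tau^t_f(\tau_f(a))=a$ and $\tau_f(\tau^t_f(b))\le b$.
\end{itemize}
If $h$ is an isometry, then $\tau^t_h=\tau_h^{-1}$, so truncation commutes with isometries. For compact $K\subseteq L$, we again regard $\tau(K)$ as a subset of $\tau(L)$, and we write $b|_K$ for the truncation of $b\in\tau(L)$. The axioms show that $\tau(K)$ carries the order induced from $\tau(L)$ and that
\begin{equation}\label{eq:galois}
a\le b|_K\iff a\le b\qquad\text{for }a\in\tau(K),\ b\in\tau(L).
\end{equation}

\begin{definition}
A \textbf{tuple} $\X=(X,o;a)$ consists of a boundedly-compact space $X$, a \textbf{root} $o\in X$, and elements $a_K\in\tau(K)$ for all compact $K\subseteq X$, such that $a_L|_K=a_K$ whenever $K\subseteq L$. An isomorphism from $\X$ to $\Y=(Y,o';b)$ is a root-preserving isometry $h:X\to Y$ with $\tau_{h|_K}(a_K)=b_{h(K)}$ for all $K$. If one exists, we write $\X\cong\Y$. Let $\D$ be the set of isomorphism classes of tuples.
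\end{definition}

When $X$ is compact, $a$ is determined by $a_X$ and is identified with it. So the compact tuples are the pairs for the functor $\tau'(X):=X\times\tau(X)$, with the maximum metric. This functor inherits pointwise-continuity, Hausdorff-continuity, (H1), (H2), completeness and separability from $\tau$. From now on, $\C:=\C_{\tau'}$, $d^c:=d^c_{\tau'}$, and $E$ is the space of Subsection~\ref{subsec:proofs} for $\tau'$.

Let $B_r$ be the closed ball of radius $r$ around the root of $\X$, and let $\X^{(r)}:=(B_r,o;a_{B_r})$. For a compact tuple $\cP=(P,o;b)$ with the same root as $\X$, write $\cP\preceq\X$ if $P$ is a subspace of $X$ and $b\le a_P$. This relation is transitive and antisymmetric. Since truncation preserves the order, $\cP\preceq\X$ implies $\cP^{(t)}\preceq\X^{(t)}$ for all $t\ge0$. Consequently,
\begin{equation}\label{eq:sameball}
\X^{(r)}\preceq\cP\preceq\X\quad\Longrightarrow\quad\cP^{(t)}=\X^{(t)}\ \text{ for }0\le t\le r.
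\end{equation}
For $0\le r\le s$, the set of \textbf{pieces} of $\X$ between the radii $r$ and $s$ is
\[
\X[r,s]:=\{\cP:\X^{(r)}\preceq\cP\preceq\X^{(s)}\}.
\]

\subsection{The Metric on $\D$}

Call $\epsilon\in(0,1]$ \textbf{admissible} for $\X$ and $\Y$ if there is a compact tuple $\Y'$ with
\begin{equation}\label{eq:admissible}
\Y^{(1/\epsilon-\epsilon)}\preceq\Y'\preceq\Y,\qquad d^c\big(\X^{(1/\epsilon)},\Y'\big)<\epsilon/2,
\end{equation}
and the same holds with $\X$ and $\Y$ exchanged. Khezeli's distance $d(\X,\Y)$ is the infimum of the admissible numbers, or $1$ if there is none. The last standing hypothesis is the following.

\begin{assumption}\label{ass}
Let $\X,\Y$ be compact tuples with $d^c(\X,\Y)<\epsilon/2$, and let $\X^{(r)}\preceq\cP\preceq\X$ with $r\ge\epsilon$. Then there is $\cQ$ with $\Y^{(r-\epsilon)}\preceq\cQ\preceq\Y$ and $d^c(\cP,\cQ)<\epsilon/2$.
\end{assumption}

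This is implied by Assumptions~3.10 and~3.11 of~\cite{Kh}. Given embeddings of $\X$ and $\Y$ with cost $\delta\le r/2$, those assumptions provide $\cQ$ with $\Y^{(r-2\delta)}\preceq\cQ\preceq\Y$ such that the restricted embeddings of $\cP$ and $\cQ$ have cost at most $\delta$. It suffices to choose embeddings with $\delta<\epsilon/2$.

Two bounds are immediate:
\begin{align}
d(\X,\Y)&\le 1/r&&\text{if }\X^{(r)}\cong\Y^{(r)}\text{ and }r\ge1,\label{eq:ball}\\
d(\X,\Y)&\le 2d^c(\X,\Y)&&\text{if $\X$ and $\Y$ are compact.}\label{eq:lip}
\end{align}
For the first, take $\epsilon:=1/r$ and $\Y':=\Y^{(r)}$ in~\eqref{eq:admissible}. For the second, Assumption~\ref{ass} with $r:=1/\epsilon$ and $\cP:=\X^{(r)}$ shows that every $\epsilon$ with $2d^c(\X,\Y)<\epsilon\le1$ is admissible.

The next two lemmas move pieces to a nearby tuple and to a limit.

\begin{lemma}\label{lem:transfer}
Let $d(\X,\Y)<\epsilon\le r\le s\le1/\epsilon$. For every $\cP\in\X[r,s]$, there is $\cQ\in\Y[r-\epsilon,s+\epsilon]$ with $d^c(\cP,\cQ)<\epsilon/2$.
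\end{lemma}

\begin{proof}
Since $\epsilon\le1$, some smaller number is admissible. Decreasing $\epsilon$ only strengthens the conclusion, so we may assume that $\epsilon$ is admissible. Take $\Y'$ as in~\eqref{eq:admissible} and apply Assumption~\ref{ass} to $\X^{(1/\epsilon)}$, $\Y'$ and $\cP$. It gives $\cQ$ with $d^c(\cP,\cQ)<\epsilon/2$ and, by~\eqref{eq:sameball},
\[
\Y^{(r-\epsilon)}=(\Y')^{(r-\epsilon)}\preceq\cQ\preceq\Y'\preceq\Y.
\]
In a suitable common space, each point of $\cQ$ is within $\epsilon/2$ of a point of $\cP$, and the two roots are within $\epsilon/2$ of each other. So $\cQ=\cQ^{(s+\epsilon)}\preceq\Y^{(s+\epsilon)}$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $1\le r\le s$ and $\cP_n\in\X_n[r,s]$. If $d(\X_n,\X)\to0$ and $d^c(\cP_n,\cP)\to0$, then $\cP^{(r-1)}\cong\X^{(r-1)}$.
\end{lemma}

\begin{proof}
For large $n$, Lemma~\ref{lem:transfer} gives $\cQ_n\in\X[r-1,s+1]$ with $d^c(\cQ_n,\cP)\to0$. Write $\X=(X,o;a)$ and place its ball $B_{s+1}$ in $U$. By~\eqref{eq:galois}, $\X[r-1,s+1]$ is the set of $(Q,o;b)\in E$ such that
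\[
B_{r-1}\subseteq Q\subseteq B_{s+1}\quad\text{and}\quad a_{B_{r-1}}\le b\le a_{B_{s+1}}\ \text{ in }\tau(B_{s+1}).
\]
This set is closed in $E$ because cones are closed. By Lemma~\ref{lem:compact}, it contains a copy of $\cP$. Now use~\eqref{eq:sameball}.
\end{proof}

\begin{theorem}[Metric on $\D$]\label{thm:metricD}
Under the standing hypotheses of this section, $d$ is a metric on $\D$.
\end{theorem}

\begin{proof}
Symmetry is clear, and $d(\X,\X)=0$ by~\eqref{eq:ball}. Let $d(\X,\Y)<\epsilon$ and $d(\Y,\W)<\delta$. To show that $d(\X,\W)\le\eta:=\epsilon+\delta$, we may assume $\eta\le1$. Put $r:=1/\eta$. Then $\epsilon\le r\le1/\epsilon$ and $\delta\le r-\epsilon$. Also $r+\epsilon\le1/\delta$, since $1/\delta-r=\epsilon/(\delta\eta)$. So Lemma~\ref{lem:transfer} moves $\X^{(r)}$ into $\Y[r-\epsilon,r+\epsilon]$ and then into $\W[r-\eta,r+\eta]$, by a total $d^c$-distance less than $\eta/2$. The same holds with $\X$ and $\W$ exchanged, so $\eta$ is admissible for them.

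Suppose $d(\Y,\X)=0$. For each $k\in\mathbb N$, apply Lemma~\ref{lem:limit} with $\X_n:=\Y$, $\cP_n:=\cP:=\Y^{(k+1)}$ and $r=s=k+1$. It gives an isomorphism $h_k:\Y^{(k)}\to\X^{(k)}$, which restricts to an isomorphism $\Y^{(j)}\to\X^{(j)}$ for all $j\le k$. By Arzel\`a-Ascoli and a diagonal argument, a subsequence of $(h_k)_k$ converges uniformly on every ball to a map $h$. For every $j$, $h$ is a root-preserving isometry between the compact balls of radius $j$, and it matches their structures by pointwise-continuity. Every compact set lies in such a ball, so $h$ is an isomorphism from $\Y$ to $\X$.
\end{proof}

\subsection{The Topology of $\D$}

\begin{theorem}[Completeness and Separability]\label{thm:polishD}
Suppose in addition that $\tau$ is Hausdorff-continuous. Then $\D$ is complete if all the spaces $\tau(X)$ are complete, and it is separable if all of them are separable.
\end{theorem}

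\begin{proof}
By Theorem~\ref{thm:polish}, $\C$ has the respective property. The inclusion $\C\to\D$ is continuous by~\eqref{eq:lip} and has dense image by~\eqref{eq:ball}. This proves separability.

For completeness, it is enough to consider a sequence with $d(\X_n,\X_{n+1})<2^{-n}$. Fix an integer $k\ge2$. Start from $\cP_{k,k}:=\X_k^{(k)}$ and apply Lemma~\ref{lem:transfer} successively with $\epsilon=2^{-n}$ for $n=k,k+1,\ldots$. The two radii move by less than $1$ in total, so they stay in $[k-1,k+1]\subseteq[2^{-n},2^n]$ and the lemma applies at each step. We obtain
\[
\cP_{k,n}\in\X_n[k-1,k+1],\qquad d^c(\cP_{k,n},\cP_{k,n+1})<2^{-n}\qquad(n\ge k).
\]
Let $\cP_k:=\lim_n\cP_{k,n}$ in $\C$.

For $n\ge k+2$, the tuples $\cP_{k+2,n}$ and $\X_n$ have the same ball of radius $k+1$ by~\eqref{eq:sameball}. Hence $\cP_{k,n}\in\cP_{k+2,n}[k-1,k+1]$. Also, $d(\cP_{k+2,n},\cP_{k+2})\to0$ by~\eqref{eq:lip}. So Lemma~\ref{lem:limit} gives
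\[
\cP_k^{(k-2)}\cong\cP_{k+2}^{(k-2)}.
\]
Thus each of the tuples $\cP_k^{(k-2)}$, $k=4,6,\ldots$, can be identified with the ball of radius $k-2$ in the next one. Their union is boundedly-compact, and its compact subsets receive compatible structures by truncation. This defines a tuple $\X$ with $\X^{(k-2)}\cong\cP_k^{(k-2)}$ for all even $k\ge4$. By~\eqref{eq:ball} and~\eqref{eq:lip},
\begin{align*}
d(\X_n,\X)&\le d(\X_n,\cP_{k,n})+d(\cP_{k,n},\cP_k)+d(\cP_k,\X)\\
&\le\frac1{k-1}+2d^c(\cP_{k,n},\cP_k)+\frac1{k-2}.
\end{align*}
Letting $n\to\infty$ and then $k\to\infty$ shows that $\X_n\to\X$.
\end{proof}

\end{document}
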